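\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fol}{\mathsf{x}}
\newcommand{\level}{\mathsf{c}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Travel times and the axis of transverse isotropy]{Travel times and the axis of transverse isotropy: a counterexample and two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R30, 53C65, 35S05}

\begin{abstract}
The main theorem of de Hoop, Uhlmann and Vasy on transversely isotropic media asserts that, under convexity assumptions, qSH travel times determine the layers and the two shear parameters. We show by an explicit example that this is false, so there is no proof at full strength. We give a short proof of a weaker statement: the axis is determined once the two shear parameters and the boundary values of the axis are given. Their second theorem, on the qP and qSV normal operators, is unaffected, and we give a short self-contained proof of it.
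\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the theorem of de Hoop, Uhlmann and Vasy \cite[Theorem~1.1]{dHUV} that qSH travel times determine the axis and the shear parameters of a layered transversely isotropic medium. {\em That theorem is false as stated.} We give a counterexample and prove a weaker replacement. We also give a short proof of the full second theorem, \cite[Theorem~1.2]{dHUV}.

The question comes from seismology, where it is well known that a change of coordinates can imitate anisotropy. Helbig \cite{Helbig} and Dellinger and Muir \cite{DM} related elliptically anisotropic media to isotropic ones by stretching, and Mazzucato and Rachele \cite{MR} studied the obstruction to uniqueness created by boundary-fixing diffeomorphisms. Ilmavirta, Saksala and Schl\"uter \cite{ISS} recently described this gauge for a class of planar media. The claim of \cite{dHUV} is that in three dimensions layering removes the gauge. It is quoted in \cite{Zou1,ISS}, and we know of no earlier correction.

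To state the results, let $(M,g_0)$ be a Riemannian 3-manifold with boundary, with dual metric $G_0$. All coefficients are smooth. A transversely isotropic medium has parameters $a_{11},a_{33},a_{55},a_{66},E^2$, with $\max\{a_{55},a_{66}\}<\min\{a_{11},a_{33}\}$, and an axis, given up to sign by a $G_0$-unit one-form $\omega$. Its qSH rays are the geodesics of
\begin{equation}\label{eq:g}
g=\alpha g_0+(\beta-\alpha)\,\omega^2,\qquad \alpha=a_{66}^{-1},\quad\beta=a_{55}^{-1}.
\end{equation}
The medium is {\em layered} if $\Ker\omega=\Ker df$ for a function $f$. We call two covectors {\em oblique} if they are neither parallel nor $G_0$-orthogonal, and we call $\omega$ oblique to a surface if it is oblique to the conormal.

In these terms, \cite[Theorem~1.1]{dHUV} concerns layered media with $\omega$ oblique to $\pa M$, under the local or global convexity conditions recalled in Theorem~\ref{thm:SUV} below. It asserts that $f|_{\pa M}$ and the qSH travel times determine $f,\alpha,\beta$ near the boundary, and that $f|_{\pa M}$ and the lens relation determine them globally. Our first result contradicts this.

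\begin{thm}\label{thm:counter}
Let $M$ be the closed unit ball in $\RR^3_z$, let $g_0$ be Euclidean, and let $\kappa>-1$, $\kappa\neq0$. There are functions $f_\pm\in C^\infty(M)$ without critical points, equal to $z_3$ to infinite order at $\pa M$, such that
$$
g_\pm=g_0+\kappa\,df_\pm^2\qquad(\text{so }\alpha_\pm=1,\ \beta_\pm=1+\kappa|df_\pm|^2)
$$
are Riemannian metrics with the following properties.
\begin{enumerate}
\item Both satisfy the local and the global convexity conditions.
\item They have the same boundary distance function and lens relation.
\item No boundary point has a neighborhood on which $\Ker df_+=\Ker df_-$, or one on which $\beta_+=\beta_-$.
\end{enumerate}
\end{thm}

The axes are oblique to $\pa M$ away from the poles and the equator, so the local assertion fails at all these points. As for the global assertion, $df$ cannot be oblique to the whole boundary of a compact manifold, since it is conormal where $f|_{\pa M}$ is largest. That assertion is therefore vacuous if obliqueness is required everywhere, and false if it is required only off a closed null set.

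For $\kappa=1$ the idea is a reflection. The metric $g_0+df^2$ is induced on the graph of $f$ in $\RR^4$. If $f$ is close to $z_3$ and equals $z_3$ on $\pa M$, exchanging the last two coordinates gives an isometric graph with the same boundary.

The axis can still be recovered if the shear parameters are known.

\begin{thm}\label{thm:axis}
Let $g,\tilde g$ be of the form \eqref{eq:g}, with axes $\omega,\tilde\omega$ and the same functions $\alpha,\beta$, where $\alpha\neq\beta$ everywhere.
\begin{enumerate}
\item[(a)] Suppose that $\pa M$ is strictly convex at $p$ for both metrics and that the travel times agree near $p$. If $\omega(p)$ is oblique to $\pa M$ and $\tilde\omega(p)=\pm\omega(p)$, then $\tilde\omega=\pm\omega$ near $p$. If moreover the media are layered and $f=\tilde f$ on $\pa M$, then $f=\tilde f$ near $p$.
\item[(b)] Suppose that $(M,g)$ satisfies the global convexity condition, that the lens relations agree, and that $\tilde\omega=\pm\omega$ on $\pa M$. If $\Ker\omega=\Ker df$ for some $f\in C^\infty(M)$ whose level sets contain no closed surface, then $\tilde\omega=\pm\omega$ on $M$.
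\end{enumerate}
\end{thm}

This falls short of the statement in \cite{dHUV}, because $\alpha$, $\beta$ and the axis at the boundary are assumed rather than recovered. Section~\ref{sec:sharp} discusses how far this is necessary. On a ball in $\RR^3$ the condition on level sets is automatic, since a closed level surface would enclose a critical point.

We turn to the other two waves. Put $s=G_0(\xi,\omega)^2$ and $r=G_0(\xi,\xi)-s$. The qP and qSV Hamiltonians are $p_+$ and $p_-$, where
\begin{equation}\label{eq:p}
\begin{gathered}
p_\pm=(a_{11}+a_{55})r+(a_{33}+a_{55})s\pm\sqrt D,\\
D=S^2-4E^2rs,\qquad S=(a_{11}-a_{55})r+(a_{33}-a_{55})s.
\end{gathered}
\end{equation}
For two media sharing $\omega$ and $a_{55}$, the pseudolinearization of Stefanov and Uhlmann \cite{SU} gives weighted ray transforms of the differences of $a_{11},a_{33},E^2$. In \cite{dHUV} these are turned into localized normal operators by the artificial boundary method of Uhlmann and Vasy \cite{UV}. With the definitions and conventions recalled in Section~\ref{sec:weights}, the following is \cite[Theorem~1.2]{dHUV}.

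\begin{thm}\label{thm:normal}
Suppose that the foliation is strictly convex for the wave used, that $\omega$ is oblique to $\pa M$ and to the artificial boundary, and, for qSV waves, that the medium is non-degenerate relative to the foliation. Then the normal operators lie in Melrose's scattering class $\Psi^{-1,0}_{\mathrm{sc}}$. For a suitable cutoff, their boundary principal symbol is invertible at all finite points in these cases:
\begin{enumerate}
\item qP waves, with unknown $a_{11}$, $a_{33}$ or $E^2$;
\item qSV waves, with unknown $E^2$;
\item qSV waves, with unknown $a_{11}$ or $a_{33}$, provided $E^2>0$.
\end{enumerate}
For qP waves and unknown $a_{11}$, the standard principal symbol is also elliptic.
\end{thm}

The proof in \cite{dHUV} imports the operator class and the symbol computations from earlier papers, and applies stationary phase in two regimes. Ours needs one change of variables, one Gaussian integral, and one inequality on the circle. The first two come from \cite{UV}, and the signs of the weights from \cite{dHUV}. The inequality, Lemma~\ref{lem:circle}, covers all cases together. It makes a single compactly supported cutoff work at all finite points, even when the symbol degenerates at infinity. Zou \cite{Zou2}, who goes on to invert such degenerate operators, instead changes the operator so that its cutoff is exactly Gaussian at the boundary.

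\section{Proofs of Theorem~\ref{thm:counter} and Theorem~\ref{thm:axis}}

The convexity conditions are the geometric hypotheses of the following rigidity theorem of Stefanov, Uhlmann and Vasy. Like \cite{dHUV}, we use it only to pass from travel times to an isometry. The counterexample does not depend on it.

\begin{thm}[{\cite[Theorems~1.1 and 1.3]{SUV}}]\label{thm:SUV}
Let $g,\tilde g$ be Riemannian metrics on a manifold with boundary $M$ of dimension at least three.
\begin{enumerate}
\item[(a)] Suppose that $\pa M$ is strictly convex at $p$ for both metrics. If the boundary distance functions agree near $(p,p)$, then $g=\psi^*\tilde g$ near $p$ for a local diffeomorphism $\psi$ fixing boundary points.
\item[(b)] Suppose that $M$ is compact and connected and that $\pa M$ is strictly convex for $g$. Suppose there is a function $\fol$ without critical points such that $\{\fol\geq0\}\subset\pa M$ and, along unit speed $g$-geodesics, $(\fol\circ\gamma)'=0$ implies $(\fol\circ\gamma)''>0$. If the lens relations agree, then $g=\psi^*\tilde g$ for a diffeomorphism $\psi$ of $M$ fixing boundary points.
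\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $u=\ep\exp(-1/(1-|z|^2))$ for $|z|<1$, and $u=0$ elsewhere. For small $\ep>0$ the maps
$$
\Psi_\pm(z)=(z_1,z_2,z_3\mp\kappa u(z))
$$
are diffeomorphisms of $\RR^3$ equal to the identity outside the open ball, so they preserve $M$. Define $f_\pm=(z_3\pm u)\circ\Psi_\pm^{-1}$. Then
\begin{equation}\label{eq:reflect}
\begin{aligned}
\Psi_\pm^*g_\pm&=dz_1^2+dz_2^2+(dz_3\mp\kappa\,du)^2+\kappa(dz_3\pm du)^2\\
&=dz_1^2+dz_2^2+(1+\kappa)\,dz_3^2+\kappa(1+\kappa)\,du^2.
\end{aligned}
\end{equation}
The sign has disappeared. Thus $\Psi_-\circ\Psi_+^{-1}$ is an isometry from $g_+$ to $g_-$ which agrees with the identity to infinite order at $\pa M$. This gives (2).

As $\ep\to0$, in $C^\infty(M)$ the functions $f_\pm$ tend to $z_3$ and the $g_\pm$ tend to the constant metric $g_0+\kappa\,dz_3^2$. So for small $\ep$ we have $df_\pm\neq0$ and $g_\pm>0$. Moreover, $|z|^2$ and $\fol=|z-(2,0,0)|^2-9$ have positive definite $g_\pm$-Hessians. On $M$ the function $\fol$ has no critical point and is negative except at $(-1,0,0)$. This gives (1).

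Finally, $(f_\pm-z_3)\circ\Psi_\pm=\pm(1+\kappa)u$, so $h=f_+-f_-$ is positive in the open ball and zero on $\pa M$. Suppose that (3) fails at a boundary point, which we may take off the poles and the equator. If the kernels agree nearby, let $V$ be a vector field in the common kernel transversal to $\pa M$. If $\beta_+=\beta_-$ nearby, let $V=\nabla(f_++f_-)$, which is also transversal. In both cases $Vh=0$, so $h$ vanishes at interior points, a contradiction.
\end{proof}

\begin{rem}
The function $\alpha$ is not determined either. Multiplying $g_\pm$ by $\alpha_\pm=(1+\ep z_3)\circ\Psi_\pm^{-1}$ preserves (1) and (2), and $\alpha_+-\alpha_-=\ep\kappa(u\circ\Psi_+^{-1}+u\circ\Psi_-^{-1})$ has no zero in the open ball.
\end{rem}

\begin{rem}
The argument in \cite[Section~2]{dHUV} fails where it infers that an isometry maps layers to layers. The plane $\Ker df$ is determined by the {\em pair} $(g,g_0)$, and an isometry between two qSH metrics need not respect $g_0$. In \eqref{eq:reflect}, one metric carries the two layerings $z_3\pm u=\text{const}$.
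\end{rem}

For Theorem~\ref{thm:axis} we must show that the isometry is the identity. Prescribing $\alpha$ and $\beta$ amounts to prescribing principal strains, a problem whose diagonal hyperbolic structure was found by DeTurck and Yang \cite{DY}. We combine this with the averaging device from the classical theory of bendings of surfaces.

\begin{lemma}\label{lem:rigid}
Let $g,\tilde g$ be as in Theorem~\ref{thm:axis}, and suppose that $g=\psi^*\tilde g$ near $p\in M$. Let $\rho$ be a smooth function with $\rho(p)=0$ and $d\rho(p)$ oblique to $\omega(p)$. If $\psi$ fixes the points of $\pa M\cup\{\rho\leq0\}$ near $p$ and $D\psi(p)=\Id$, then $\psi=\id$ near $p$.
\end{lemma}

\begin{proof}
We have $g(p)=\tilde g(p)$, so we may choose signs with $\tilde\omega(p)=\omega(p)$. Factor
$$
g-\tilde g=(\beta-\alpha)(\omega-\tilde\omega)(\omega+\tilde\omega).
$$
Choose a frame near $p$ with $e_1,e_2\in\Ker(\omega+\tilde\omega)$ and with $e_3$ parallel to the $g_0$-dual of $\omega+\tilde\omega$. By obliqueness we can arrange $e_j\rho=1$ for $j=1,2,3$. Since $\omega$ and $\tilde\omega$ have equal length, $(\omega-\tilde\omega)(e_3)=0$. Hence $(g-\tilde g)(e_j,e_j)=0$ for each $j$.

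Extend $M$ across its boundary and take coordinates $(\rho,y)$ centered at $p$. Put $X=\psi-\id$ and $B=\Id+\frac12DX$. From $g=(D\psi)^T\tilde g\,D\psi+O(|X|)$ we get
$$
0=(g-\tilde g)(e_j,e_j)=2\tilde g(Be_j,DX\,e_j)+O(|X|).
$$
Let $U_j=\tilde g(Be_j,X)$. As $B(p)=\Id$, the sizes of $U=(U_1,U_2,U_3)$ and $X$ are comparable near $p$. As $B$ is a fixed smooth matrix, the product rule gives
\begin{equation}\label{eq:transport}
|e_jU_j|\leq C|U|,\qquad j=1,2,3.
\end{equation}

Let $L>0$ bound all $|e_jy|$, and set $K=M\cap\{0\leq\rho\leq\delta,\ |y|\leq L(2\delta-\rho)\}$. A backward integral curve of $e_j$ starting in $K$ stays in $K$ until it reaches $\pa M\cup\{\rho=0\}$, where $U=0$. This takes time at most $\delta$. Integrating \eqref{eq:transport} gives $\sup_K|U|\leq3C\delta\sup_K|U|$, so $U=0$ on $K$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
Take $\psi$ from Theorem~\ref{thm:SUV}. At a boundary point where the axes agree we have $g=\tilde g$. There $D\psi$ is a linear isometry that fixes $T\pa M$ and preserves its inner side, so $D\psi=\Id$.

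For (a), apply Lemma~\ref{lem:rigid} with $\rho$ a boundary defining function. Then $g=\tilde g$, and so $\tilde\omega=\pm\omega$, near $p$. In the layered case $f-\tilde f$ is constant on the common layers. Near $p$ these all meet $\pa M$, so $f=\tilde f$.

For (b), let $Z$ be the closure of $\{\psi\neq\id\}$, and suppose $Z\neq\emptyset$. We claim that {\em if $\rho|_Z$ has a local minimum at $p$, then $d\rho(p)$ is not oblique to $df(p)$.} Suppose otherwise, and normalize $\rho(p)=0$. Near $p$, the map $\psi$ fixes $\pa M\cup\{\rho<0\}$, and hence $\pa M\cup\{\rho\leq0\}$. Also $D\psi(p)=\Id$, by continuity if $p$ is interior and by the first paragraph if not. Lemma~\ref{lem:rigid} then gives $p\notin Z$, proving the claim.

Normalize $\min_Zf=0$ and let $p\in Z\cap\{f=0\}$. Extend $f$ and $g_0$ across $\pa M$. Take coordinates $(f,y)$ centered at $p$, with $y$ constant along $\nabla f$, on a box $\{|f|,|y|\leq\delta\}$. For $|y_0|<\delta/2$, minimize $\rho=f+\ep|y-y_0|^2$ over the part of $Z$ in the box. Comparison with $p$ shows that a minimizer satisfies
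$$
0\leq f\leq\ep|y_0|^2,\qquad |y-y_0|\leq|y_0|,
$$
so it is interior to the box for small $\ep$. Since $G_0(d\rho,df)=|df|^2\neq0$, the claim forces $d\rho$ to be parallel to $df$ there, that is, $y=y_0$. Letting $\ep\to0$ gives $(0,y_0)\in Z$.

Thus the compact set $Z\cap\{f=0\}$ is open in the extended level surface, so it is a closed surface in $M$. This was excluded. Hence $\psi=\id$ and $g=\tilde g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:normal}}

\subsection{The pseudolinearized transform and its weights}\label{sec:weights}

We recall the setting of \cite[Section~3.1]{dHUV}. The media and the weights below are extended smoothly across $\pa M$. Let $\fol$ define the foliation, with $\{\fol\geq0\}\cap M\subset\pa M$, and put $x=\fol+\level$. The artificial boundary is $\{x=0\}$. Localization means that $\level>0$ is small and that we work near the compact set $\{x\geq0\}\cap M$, in coordinates $z=(x,y)$. All rays in this region are short. Constants $c,C>0$ are independent of $\level$, and $\jb{t}=(1+|t|^2)^{1/2}$.

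Let $p$ be $p_+$ or $p_-$. Non-degeneracy says that each velocity $\lambda\pa_x+\theta\cdot\pa_y$, with $\theta\in\sphere^1$ and $\lambda$ small, equals $\pa_\xi p(z,\xi)$ for a covector $\xi$ that locally depends smoothly on $(z,\lambda,\theta)$. For qP waves this is automatic, by strict convexity of the slowness surface \cite[p.~168]{Chapman}. Finitely many such branches are patched by a partition of unity $\phi(z,\lambda,\theta)$. Below, an unindexed $\sum$ runs over the branches. The ray $\gamma$ through $z$ with this initial velocity satisfies
\begin{equation}\label{eq:ray}
\gamma(t)-z=t\big(\lambda+qt+O(|\lambda t|+t^2),\ \theta+O(t)\big),
\end{equation}
and strict convexity means that $q=q(z,\theta)>0$.

For $\nu\in\{a_{11},a_{33},E^2\}$, let $w$ be the average of $\pa p/\pa\nu$ over the segment joining the parameters of the two media. As in \cite{dHUV}, the Hamiltonians are taken to be smooth, that is, $D>0$, at the covectors and parameters involved. The pseudolinearization formula integrates $\nabla(\nu-\tilde\nu)$ along rays with weight $-w\Lambda$, and $\nu-\tilde\nu$ with another smooth weight. Here $\Lambda$ is the momentum block of the differential of the second Hamilton flow. It is the identity at time zero, so for small $\level$
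\begin{equation}\label{eq:Lambda}
\|\Lambda-\Id\|\leq\tfrac12.
\end{equation}
For a smooth weight $A$ and $\digamma>0$, the normal operator is
\begin{equation}\label{eq:N}
N_Au(z)=x^{-2}e^{-\digamma/x}\sum\int\phi\,\chi(\lambda/x)\,A\,(e^{\digamma/x}u)(\gamma(t))\,dt\,d\lambda\,d\theta.
\end{equation}
The cutoff $\chi\geq0$ is smooth and compactly supported, with $\chi(0)>0$. It may depend on $(z,\theta)$ and the branch.

The ellipticity statements of \cite{dHUV} concern the weight $w$ times a diagonal entry of $\Lambda$, up to sign. We write $A=w\Lambda$ and use only \eqref{eq:Lambda}, so the proof covers both a diagonal entry and the full matrix.

\begin{lemma}\label{lem:weight}
In each case of Theorem~\ref{thm:normal}, after an overall change of sign, $w\geq0$, and at $\lambda=0$ we have $w\geq c\,\omega(\theta\cdot\pa_y)^4$. For qP waves and $\nu=a_{11}$ we have $w\geq c$ at $\lambda=0$.
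\end{lemma}

\begin{proof}
By \eqref{eq:p}, $S>0$ and
$$
\frac{\pa p_\pm}{\pa E^2}=\mp\frac{2rs}{\sqrt D},\qquad
\Big(\frac{\pa p_\pm}{\pa a_{11}},\frac{\pa p_\pm}{\pa a_{33}}\Big)=\Big(1\pm\frac S{\sqrt D}\Big)(r,s),\qquad
1-\frac S{\sqrt D}=\frac{-4E^2rs}{D+S\sqrt D}.
$$
So, up to a fixed sign, $w$ is a positive multiple of $r^is^j$ with $0\leq i,j\leq2$, and $j=0$ for qP waves and $a_{11}$. The velocity $v=\pa_\xi p$ has components of length $2|\pa_sp|\sqrt s$ along the axis and $2|\pa_rp|\sqrt r$ across it. The covectors range over a compact set, so the first fact gives $s\geq c\,\omega(v)^2$. The second gives $r\geq c$ at $\lambda=0$, because the axis is not tangent to the level sets of $x$.
\end{proof}

The fourth power is needed for $a_{33}$ and qSV waves, where Zou \cite{Zou1} observed quartic vanishing.

\subsection{Principal symbols}

We use the description of $\Psi^{-1,0}_{\mathrm{sc}}$ by kernels \cite{Melrose}, \cite[Section~2]{UV}. An operator
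$$
u\longmapsto\int K(z;X,Y)\,u(x+x^2X,y+xY)\,dX\,dY,
$$
with kernel supported in $1+xX\geq\frac12$, is in this class if the Fourier transform $a(z,\sigma,\eta)$ of $K$ in $(X,Y)$ is a classical symbol of order $-1$, smooth in $z$ up to $x=0$. The standard principal symbol is the leading homogeneous term of $a$. The boundary principal symbol is $a|_{x=0}$.

\begin{lemma}\label{lem:kernel}
Fix $A$, $\chi$ and $\digamma$. For small $\level$ we have $N_A\in\Psi^{-1,0}_{\mathrm{sc}}$. The standard and boundary principal symbols are, respectively,
\begin{gather}
2\pi\sum\int\delta(\sigma m+\eta\cdot\theta)\,\chi(m)\,(\phi A)|_{t=0,\,\lambda=xm}\,dm\,d\theta,\label{eq:standard}\\
\sum\int e^{iT(\sigma m+\eta\cdot\theta)}e^{-\digamma Tm}\chi(m-qT)\,(\phi A)|_{t=\lambda=0}\,dT\,dm\,d\theta.\label{eq:boundary}
\end{gather}
\end{lemma}

\begin{proof}
Fix a branch. Since rays are short, we may insert a cutoff to small $|t|$. Write $\gamma(t)-z=\tau(\mu,\vartheta)$, where $|\vartheta|=1$ and $\tau$ has the sign of $t$. By \eqref{eq:ray}, $(t,\lambda,\theta)\mapsto(\tau,\mu,\vartheta)$ is a diffeomorphism near $t=0$, and at $t=0$ it is the identity with Jacobian $1$. Thus $\lambda=\mu-\tau Q$ with $Q$ smooth, and $Q=q$ at $\tau=\mu=0$. In particular $Q\geq c$.

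Substituting $\tau=xT$ and $\mu=xm$ in \eqref{eq:N} gives
\begin{gather*}
N_Au(z)=\int k(z,T,m,\vartheta)\,u(x+x^2Tm,\,y+xT\vartheta)\,dT\,dm\,d\vartheta,\\
k=\tilde A(z,xT,xm,\vartheta)\,\chi(m-TQ)\exp\Big(-\frac{\digamma Tm}{1+xTm}\Big),
\end{gather*}
where $\tilde A$ is smooth and equals $\phi A$ at $\tau=0$.

On the support of $k$ we have $|m-TQ|\leq C$ and $|xm|\leq1$. Hence $|m|\leq C\jb T$ and $Tm\geq cT^2-C$, and for small $x$ also $\frac12\leq1+xTm\leq1+|T|$. The exponential is therefore $O(e^{-c|T|})$, and differentiation produces only polynomial factors. So $k$ is Schwartz in $(T,m)$, smoothly in $(z,\vartheta)$ up to $x=0$.

In the variables $(X,Y)=T(m,\vartheta)$ the kernel is
$$
K=|Y|^{-2}\sum_\pm k\big(z,\pm|Y|,\pm X/|Y|,\pm Y/|Y|\big).
$$
It is supported in $|X|\leq C|Y|\jb Y$, so it is smooth off the origin and Schwartz at infinity. At the origin, Taylor's formula in $T$ expands it in homogeneous terms of degrees $-2,-1,\ldots$, each smooth off the origin. Its Fourier transform
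$$
a=\int e^{iT(\sigma m+\eta\cdot\vartheta)}k\,dT\,dm\,d\vartheta
$$
is thus a classical symbol of order $-1$. The leading term comes from $k|_{T=0}$, which gives \eqref{eq:standard}. Setting $x=0$ gives \eqref{eq:boundary}.
\end{proof}

The next lemma controls the error made in truncating a Gaussian.

\begin{lemma}\label{lem:circle}
Let $W\in C^4(\sphere^1)$ satisfy $W(\theta)\geq c(\ell\cdot\theta)^4$ for a unit vector $\ell$. Then, with $C$ depending only on $c$ and $\|W\|_{C^4}$,
$$
\int_{\sphere^1}W\,\jb{v\cdot\theta}^{-6}\,d\theta\leq C\int_{|v\cdot\theta|\leq1}W\,d\theta\qquad\text{for all }v\in\RR^2.
$$
\end{lemma}

\begin{proof}
Put $\delta=\jb v^{-1}$. It suffices to treat a half circle centered at a unit vector orthogonal to $v$. Parametrize it by the angle $\delta t$ from its center. Then $\jb t\leq C\jb{v\cdot\theta}$, and $|t|\leq1$ implies $|v\cdot\theta|\leq1$.

By hypothesis $b=\int_{-1}^1W\,dt\geq c'\delta^4$. Write $W=P(t)+O(\delta^4t^4)$ with $P$ a cubic polynomial. Then $\int_{-1}^1|P|\,dt\leq Cb$, so the coefficients of $P$ are $O(b)$ and $W\leq Cb\jb t^4$. The left side is therefore at most $C\delta b\int\jb t^{-2}dt$, while the integral on the right is at least $\delta b$.
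\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Membership in $\Psi^{-1,0}_{\mathrm{sc}}$ is Lemma~\ref{lem:kernel}. Now let $A=w\Lambda$.

For qP waves and $a_{11}$, first replace $\Lambda$ by $1$ in \eqref{eq:standard}. The integrand is non-negative, and the curve $\sigma m+\eta\cdot\theta=0$ contains a point with $m=0$, where $\chi w>0$. The result is positive, and by \eqref{eq:Lambda} restoring $\Lambda$ changes it by at most half its size. So the standard symbol is elliptic.

For the boundary symbol, choose $0\leq\chi_0\in C_c^\infty(\RR)$ equal to $1$ near $0$, and take
$$
\chi(\hat\lambda)=\chi_0(\ep\hat\lambda)\,e^{-\digamma\hat\lambda^2/(2q)}.
$$
Then \eqref{eq:boundary} reads $a=\sum\int\phi\,w\Lambda\,I_\ep(\sigma,\eta\cdot\theta)\,d\theta$, where
$$
I_\ep(\sigma,b)=\int e^{iT(\sigma m+b)}h_\ep\,dT\,dm,\qquad
h_\ep=\chi_0(\ep(m-qT))\,e^{-\digamma(m^2+q^2T^2)/(2q)}.
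$$
At $\ep=0$ this is a Gaussian integral:
$$
I_0(\sigma,b)=\frac{2\pi}{\sqrt{\sigma^2+\digamma^2}}\exp\Big(-\frac{\digamma b^2}{2q(\sigma^2+\digamma^2)}\Big).
$$
Put $W=\sum\phi w$ and $v=\eta/\jb\sigma$. Since $\omega$ is not conormal to the artificial boundary, Lemma~\ref{lem:weight} shows that $W$ satisfies the hypothesis of Lemma~\ref{lem:circle}. In particular
\begin{equation}\label{eq:a0}
a_0:=\sum\int\phi\,w\,I_0(\sigma,\eta\cdot\theta)\,d\theta\geq c\jb\sigma^{-1}\int_{|v\cdot\theta|\leq1}W\,d\theta>0.
\end{equation}

As $\ep\to0$, $h_\ep\to h_0$ in the Schwartz space, uniformly in $(z,\theta)$. Integrating first in $T$, we obtain
$$
|I_\ep-I_0|\leq o(1)\int\jb{\sigma m+b}^{-8}\jb m^{-8}\,dm\leq o(1)\jb\sigma^{-1}\jb{b/\jb\sigma}^{-6}.
$$
The second step uses $\jb{b/\jb\sigma}\leq C\jb{\sigma m+b}\jb m$ and $\int\jb{\sigma m+b}^{-2}\jb m^{-2}dm\leq C\jb\sigma^{-1}$. Lemma~\ref{lem:circle}, \eqref{eq:Lambda} and \eqref{eq:a0} now give
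$$
\|a-a_0\Id\|\leq\big(\tfrac12+o(1)\big)a_0,
$$
uniformly in $(y,\sigma,\eta)$ and $\level$. Fix $\ep$ small, and then $\level$ small. The symbol $a$ is then invertible at every finite point.
\end{proof}

\section{Removing the additional hypotheses}\label{sec:sharp}

The equality of the functions $\beta$ cannot be dropped from either part of Theorem~\ref{thm:axis}, since the media of Theorem~\ref{thm:counter} satisfy all the other hypotheses. We do not know whether the equality of the functions $\alpha$ can be dropped.

The hypothesis $\tilde\omega(p)=\pm\omega(p)$ only chooses between two possibilities. Travel times determine $g$ on $T\pa M$. Given $\alpha$ and $\beta$, they therefore determine the tangential and normal parts of $\omega(p)$, each up to sign. But the choice must be supplied. On the half space $z_3\geq0$ take
$$
f_\pm=z_1\pm z_3,\qquad g_\pm=(1+z_3)^{-2}(g_0+df_\pm^2).
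$$
These media have the same $\alpha$, $\beta$ and boundary labels. Their axes are distinct and are oblique to the boundary at every point. The coordinate systems
$$
Y^\pm=\Big(\sqrt2\,(z_1\pm z_3/2),\ z_2,\ \sqrt{3/2}\,(1+z_3)\Big)
$$
agree on $z_3=0$, and in them both metrics equal $\frac32Y_3^{-2}|dY|^2$. The half space becomes a horoball in hyperbolic space, so its boundary is strictly convex and the travel times coincide. This is a second counterexample to the local assertion of \cite[Theorem~1.1]{dHUV}, in the spirit of the linear transformations of \cite{Helbig,DM}.

\medskip

{\em Thus layering does not remove the diffeomorphism freedom from qSH travel times. Results that take $\omega$, $a_{55}$ and $a_{66}$ as known, such as the corollaries in \cite{dHUV} and the theorems of \cite{Zou1,Zou2}, are not contradicted. That knowledge must, however, come from more than the qSH travel times and the boundary labels.}

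\end{document}
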